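\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sw}{\preceq}
\newcommand{\Sh}{\mathsf{Shuffle}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\nexp}{\textsc{NExptime}}
\newcommand{\twonexp}{\textsc{2NExptime}}
\newcommand{\HA}{\mathbf{F}_{\omega^\omega}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{A Trichotomy for String Constraints with Subword-ordering\\ and Two-way Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

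\begin{document}
\maketitle

\begin{abstract}
We consider string constraints in which variables range over context-free languages and are required to be subwords of shuffles of transductions of variables. Aiswarya, Mal and Saivasan proved that satisfiability is \twonexp-complete when the transducers are one-way and the dependencies between variables are acyclic. We relax both hypotheses. Acyclic constraints remain in \twonexp\ with nondeterministic two-way transducers. For an arbitrary pattern of dependencies, satisfiability is decidable if and only if the cycles are pairwise disjoint and carry only regular variables and one-way transducers. Every decidable pattern with a cycle is complete for the hyper-Ackermannian class $\HA$. We also answer two questions about constraints with regular membership, concatenation, and neither shuffle nor transducers: they are undecidable in general, and \nexp-hard when acyclic.
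\end{abstract}

\section{Introduction}

String constraints describe the values that the string variables of a program may take. Two features matter in the analysis of injection attacks. Context-free membership says that a string is a piece of code, and transducers model the rewriting that a string undergoes. Either feature makes word equations undecidable.

Aiswarya, Mal and Saivasan \cite{AMS22} proposed to compare strings by the subword order instead of equality. Satisfiability is still undecidable in general, but it is \nexp-complete if no variable depends on itself. In \cite{AMS24} they added one-way transducers. Their main theorem says that acyclic satisfiability then becomes \twonexp-complete, while it stays \nexp-complete for regular membership.

We ask how far the hypotheses of this theorem can be weakened. First, we show that the same upper bounds hold for \emph{nondeterministic two-way} transducers, which can reverse their input and copy it unboundedly often.

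Second, we replace acyclicity by the exact condition for decidability. The \emph{shape} of a constraint records which variables occur where, which of them are context-free, and which transducers are two-way. Call a shape \emph{thin} if its cycles are pairwise disjoint and carry only regular variables and one-way transducers. A thin shape may have any number of cycles, connected in any acyclic manner through shuffles, two-way transducers and context-free variables. We prove that satisfiability of thin constraints is decidable, in the class $\HA$. Every shape with a cycle is $\HA$-hard, and every shape that is not thin is undecidable. Decidability persists if the context-free languages are replaced by any class for which emptiness of the intersection with a regular language is decidable.

Finally, \cite[Section~7.2]{AMS24} leaves two questions on transducer-free constraints that use concatenation in place of shuffle. Is satisfiability decidable for regular membership without acyclicity? Does the \nexp\ lower bound hold in the acyclic case? We answer no to the first and yes to the second.

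\paragraph*{Related work}
The closest work is \cite{AMS24}. We use its lower bounds. For the acyclic upper bound we follow its plan, which is to shrink the variables in topological order while protecting the positions that earlier variables need. We replace its annotation by states of one-way runs with the behaviours of Shepherdson \cite{She59}.

A single constraint $x\sw T(x)$ with $T$ one-way is the regular Post embedding problem of Chambart and Schnoebelen \cite{CS07}, which is $\HA$-complete \cite{CS08,KS13}. Lemma~\ref{lem:cut} is the cutting argument of Karandikar and Schnoebelen \cite{KS15} for that problem. They also prove several of its extensions undecidable, including a context-free one, and we borrow their use of length-preserving rewriting. To combine many cycles with each other and with context-free variables, we compute minimal solutions by the method of Valk and Jantzen \cite{VJ85,GL09}, and bound their size using \cite{SS11}.

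Barcel\'o, Figueira and Libkin \cite{BFL13} study related constraints for graph queries, with regular membership and binary rational relations. They prove decidability for relations generalising the subword order when the dependencies are acyclic, and for the subword order itself in general. Barcel\'o and Mu\~noz \cite{BM17} determine the complexity of the latter query language. Our \nexp\ lower bound is close to their topic; its point is that it needs only acyclic constraints with one automaton per variable. Classifications by topology are known for arbitrary rational relations \cite{BFL13} and for networks of lossy and perfect channels \cite{CS08b}. The existential theory of the subword order with constants is undecidable \cite{HSZ17}, but it has negated subword atoms, which our constraints lack.

\section{Preliminaries}

\paragraph*{Words, Subwords, Shuffle}
We write $|w|$ for the length of $w$, $\pi_A(w)$ for its projection to a set $A$ of letters, and $|w|_A=|\pi_A(w)|$. We write $u\sw v$ if $u$ is obtained by deleting letters of $v$. For a language $L$, $u\sw L$ means that $u\sw v$ for some $v\in L$. The set of interleavings of $u_1,\dots,u_r$ is $\Sh(u_1,\dots,u_r)$, and this extends to languages by union. Note that $w\sw\Sh(u_1,\dots,u_r)$ iff $w\in\Sh(z_1,\dots,z_r)$ for some $z_j\sw u_j$.

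Tuples of words are ordered componentwise. The \emph{norm} of $\tau=(w_1,\dots,w_d)$ is $\|\tau\|=d+\sum_i|w_i|$. A sequence $\tau_0,\tau_1,\dots$ is \emph{bad} if there are no $i<j$ with $\tau_i\sw\tau_j$. Bad sequences are finite by Higman's lemma.

\paragraph*{Automata, Transducers}
NFA and PDA stand for nondeterministic finite-state and pushdown automata. A \emph{multi-tape automaton} is a finite automaton whose transitions read at most one letter from each tape. A \emph{one-way transducer} is a two-tape automaton, with an input tape and an output tape.

A \emph{two-way transducer} has finitely many states and a head on ${\vdash}w{\dashv}$, where $w$ is the input. A transition depends on the state and the scanned symbol. It changes the state, outputs at most one letter, and moves the head by $-1$, $0$ or $+1$ within the tape. An accepting run leads from the initial state on $\vdash$ to a final state on $\dashv$. All transducers are nondeterministic, and $T(w)$ is the set of outputs of accepting runs on $w$. A one-way transducer can be made two-way by adding one state.

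\paragraph*{Fast-growing functions}
For $h:\mathbb N\to\mathbb N$ and ordinals up to $\omega^\omega$, let
\[
F_{h,0}=h,\qquad F_{h,\alpha+1}(x)=F_{h,\alpha}^{x+1}(x),\qquad F_{h,\lambda}(x)=F_{h,\lambda_x}(x).
\]
Superscripts denote iteration, $\lambda$ is a limit, $(\gamma+\omega^{i+1})_x=\gamma+\omega^i(x+1)$ and $(\omega^\omega)_x=\omega^{x+1}$. For $h(x)=x+1$ we write $F_\alpha$. Each $F_\alpha$ is strictly increasing and satisfies $F_\alpha(x)>x$. The class $\HA$ consists of the problems solvable in time $F_{\omega^\omega}(r(n))$ with $r$ multiply recursive. It is unchanged by elementary overheads, and problems hard for it are not primitive recursive \cite{Sch16}.

\begin{theorem}[{\cite[Lemma~5.1, Proposition~5.2 and the inequality after it]{SS11}}]\label{thm:lft}
Let $p,n\ge1$, let $g$ be strictly increasing with $g(x)>x$, and let $h(x)=x\,g(x)$. A bad sequence $w_0,w_1,\dots$ of words over $p+1$ letters with $|w_i|<g^i(n)$ has at most $F_{h,\omega^p}(pn)$ elements.
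\end{theorem}

\section{String constraints}

\begin{definition}
A \emph{string constraint} is a tuple $C=(\Sigma,\mathcal V,\Mem,\Rel)$. The map $\Mem$ gives each variable in $\mathcal V$ an NFA or a PDA over $\Sigma$, and $\Rel$ is a finite list of \emph{relational constraints}
\[
x\sw\Sh(T_1(y_1),\dots,T_r(y_r)),\qquad r\ge1,
\]
where $x,y_1,\dots,y_r\in\mathcal V$ need not be distinct and each $T_j$ is a one-way or two-way transducer. It is \emph{satisfiable} if some assignment of words to the variables satisfies $x\in L(\Mem(x))$ for all $x$, and all relational constraints.
\end{definition}

With one-way transducers this is the model of \cite{AMS24}. We omit identity transducers, omit $\Sh$ when $r=1$, and use the same symbol for a variable and its value. The size $|C|$ is the length of an encoding of $C$. The alphabet is always part of the input.

The \emph{dependency graph} has the vertex set $\mathcal V$ and one edge $e$ from $x$ to $y_j$ for each occurrence $T_j(y_j)$ as above. We write $T_e$ for $T_j$. Loops and parallel edges may occur. A \emph{cycle} is a simple directed cycle, viewed as a set of edges.

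\begin{definition}
The \emph{shape} of $C$ is obtained by forgetting $\Sigma$, replacing each $\Mem(x)$ by the label \emph{regular} or \emph{context-free}, and replacing each transducer by the label \emph{one-way} or \emph{two-way}. For a shape $\mathcal S$, the problem $\Sat(\mathcal S)$ asks whether a given constraint of shape $\mathcal S$ is satisfiable. A shape, or a constraint of that shape, is \emph{acyclic} if it has no cycle. It is \emph{thin} if
\begin{description}
\item[T1] no variable lies on two distinct cycles,
\item[T2] every variable on a cycle is regular, and
\item[T3] every edge on a cycle is one-way.
\end{description}
\end{definition}

\begin{example}
Consider $x\sw T_1(x)$, $\ x\sw\Sh(T_2(y),T_3(y))$, $\ y\sw T_4(z)$ and $z\sw T_5(z)$. If $x,z$ are regular and $T_1,T_5$ are one-way, this constraint is thin, even when $y$ is context-free and $T_2,T_3,T_4$ are two-way. Adding $z\sw T_6(z)$ violates T1.
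\end{example}

Our main results are the following.

\begin{theorem}\label{thm:acyclic}
Satisfiability of acyclic context-free string constraints with two-way transducers is \twonexp-complete. With regular membership it is \nexp-complete.
\end{theorem}

\begin{theorem}\label{thm:thin}
Satisfiability of thin string constraints is $\HA$-complete.
\end{theorem}

\begin{theorem}[Trichotomy]\label{thm:tri}
Let $\mathcal S$ be any shape.
\begin{enumerate}
\item If $\mathcal S$ is acyclic, then $\Sat(\mathcal S)$ is in \twonexp.
\item If $\mathcal S$ is thin and has a cycle, then $\Sat(\mathcal S)$ is $\HA$-complete.
\item If $\mathcal S$ is not thin, then $\Sat(\mathcal S)$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{remark}
So thinness characterises decidability, and acyclicity characterises elementary complexity. In Theorems~\ref{thm:acyclic} and~\ref{thm:thin} the shape is part of the input. The lower bounds in Theorem~\ref{thm:acyclic} are those of \cite{AMS24}.
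\end{remark}

Section~\ref{sec:lower} proves the other lower bounds. Sections~\ref{sec:acyclic} and~\ref{sec:thin} prove the upper bounds of Theorems~\ref{thm:acyclic} and~\ref{thm:thin}, which imply those of Theorem~\ref{thm:tri}. Section~\ref{sec:disc} treats other language classes and concatenation.

\section{Hardness and undecidability}\label{sec:lower}

\subsection{Isolating a cycle}

Fix a shape and a set $H$ of its edges. The other edges can be switched off as follows. In a relational constraint without an edge of $H$, let every transducer have the output set $\Sigma^*$ on every input. In the remaining ones, let the edges outside $H$ have the output set $\{\epsilon\}$ on every input. Unless stated otherwise, edges of $H$ carry the identity and variables range over $\Sigma^*$. An NFA can serve as a PDA, and a one-way transducer as a two-way one, wherever the shape requires it.

Let $H$ be a cycle through $x$. Give $x$ a language $L$, and give the edge of $H$ entering $x$ a transducer $T$. The constraint reads $x\sw x_1\sw\dots\sw x_{c-1}\sw T(x)$. It is satisfiable iff
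\begin{equation}\label{eq:loop}
w\sw T(w)\quad\text{for some }w\in L.
\end{equation}

\begin{claim}
If $\mathcal S$ has a cycle, then $\Sat(\mathcal S)$ is $\HA$-hard.
\end{claim}
\begin{proof}
The regular Post embedding problem asks, for morphisms $f,g:A^*\to B^*$ and a regular $R\subseteq A^*$, whether $f(s)\sw g(s)$ for some $s\in R$. It is $\HA$-hard \cite{CS07,CS08,KS13}. It is the instance of \eqref{eq:loop} with $L=B^*$ and the one-way transducer $T(w)=\{g(s)\mid s\in R,\ f(s)=w\}$.
\end{proof}

\subsection{A context-free variable or a two-way edge on a cycle}

\begin{definition}[Run problem]\label{def:run}\mbox{}\\
\begin{tabular}{lp{12cm}}
Input: & NFAs for $\Init,\Fin\subseteq\Gamma^+$ and for $\Step\subseteq(\Gamma\times\Gamma)^*$, viewed as a length-preserving transduction.\\
Question: & Are there $n\ge2$ and $r_0,\dots,r_n$ with $r_0\in\Init$, $r_n\in\Fin$ and $r_{i+1}\in\Step(r_i)$ for all $i<n$?
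\end{tabular}
\end{definition}

This problem is undecidable, since the $r_i$ can be configurations of a Turing machine padded with blanks to a common length.

\begin{claim}
If $\mathcal S$ violates T2 or T3, then $\Sat(\mathcal S)$ is undecidable.
\end{claim}
\begin{proof}
Let $L=\Init\,\#\,(\Gamma^*\#)^+\,\Fin$, and let $T$ be a one-way transducer with
\[
T(r_0\#r_1\#\cdots\#r_n)=\Gamma^*\,\#\,\Step(r_0)\,\#\cdots\#\,\Step(r_{n-1}).
\]
A word $w=r_0\#\cdots\#r_n\in L$ has as many letters $\#$ as each of its outputs. Hence $w\sw T(w)$ iff $r_{i+1}\sw\Step(r_i)$ for all $i<n$. In that case $|r_0|\ge\dots\ge|r_n|$. If moreover $|r_0|\le|r_n|$, then no letter is lost and $w$ encodes a run. Conversely, every run gives such a word with $|r_0|=|r_n|$.

It remains to enforce the length condition in \eqref{eq:loop}. If T2 fails, let $x$ be a context-free variable on a cycle, and let its PDA check $w\in L$ and $|r_0|=|r_n|$. If T3 fails, let $x$ be the target of a two-way edge on a cycle. Replace the first factor $\Gamma^*$ of the output by $\Gamma^{|r_n|}$, which the transducer produces in an extra pass over its input.
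\end{proof}

\subsection{Two cycles that meet}

\begin{claim}
If $\mathcal S$ violates T1, then $\Sat(\mathcal S)$ is undecidable.
\end{claim}
\begin{proof}
Let $K\ne K'$ be cycles with a common variable. Follow $K'$ from that variable up to its first edge outside $K$, and call the source of this edge $x$. Continue from $x$ along $K'$ until a variable of $K$ is reached again. Let $H$ consist of this path from $x$ and of $K$. In $H$, the variable $x$ has two outgoing edges $e_1,e_2$, with targets $y_1,y_2$. Every other variable of $H$ has one outgoing edge, and following these edges leads to $x$. They carry the identity, so $y_1\sw x$ and $y_2\sw x$ in every solution.

Let $f,g:A^*\to B^*$ be an instance of Post's correspondence problem (PCP). We encode it much as in \cite{AMS22,AMS24}. Let $\Sigma$ be the disjoint union of $A$, $B$ and a copy $\overline B$ of $B$. Give $x$ the language $\{a\,f(a)\,\overline{g(a)}\mid a\in A\}^+$. Put $\varphi(w)=g(\pi_A(w))$ and $\psi(w)=\overline{f(\pi_A(w))}$. If $e_1,e_2$ belong to different relational constraints, let
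\[
T_{e_1}(w)=\Sh(\varphi(w),(A\cup\overline B)^*),\qquad T_{e_2}(w)=\Sh(\psi(w),(A\cup B)^*).
\]
If they belong to the same one, let $T_{e_1}(w)=\Sh(\varphi(w),A^*)$ and $T_{e_2}(w)=\{\psi(w)\}$. In both cases the relational constraints of $x$ say exactly that
\[
\pi_B(x)\sw\varphi(y_1)\quad\text{and}\quad\pi_{\overline B}(x)\sw\psi(y_2).
\]
Given a solution, let $s=\pi_A(x)\in A^+$. Morphisms preserve $\sw$, so $f(s)\sw\varphi(y_1)\sw\varphi(x)=g(s)$. Likewise $g(s)\sw f(s)$, so $f(s)=g(s)$. Conversely, if $s\in A^+$ and $f(s)=g(s)$, assign the encoding of $s$ to every variable.
\end{proof}

\section{Acyclic satisfiability is in 2NEXPTIME}\label{sec:acyclic}

Both upper bounds use a variant of the extended assignments of \cite{AMS24}. Introduce a variable $z_e$ for each edge $e$. An \emph{extended solution} gives values to all old and new variables so that
\begin{description}
\item[E1] $x\in L(\Mem(x))$ for each $x\in\mathcal V$,
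\item[E2] $x\sw\Sh(z_{e_1},\dots,z_{e_r})$ for each relational constraint with left side $x$ and edges $e_1,\dots,e_r$,
\item[E3] $z_e\sw T_e(y)$ for each edge $e$ with target $y$.
\end{description}
A constraint is satisfiable iff it has an extended solution. In this section all transducers are taken to be two-way, and each PDA is converted, in polynomial time, to a grammar in Chomsky normal form for its nonempty words.

\begin{theorem}[Small model property]\label{thm:small}
Let $C$ be acyclic and satisfiable, with $k$ variables. Let $m$ bound the number of edges entering a variable, $t$ the number of states of a transducer, and $g$ the number of states or nonterminals of a membership constraint. Put $\mu=2^{5mt^2}$. Let $D=g\mu$ if all variables are regular, and $D=3g\mu^22^{g\mu}$ otherwise. Then $C$ has an extended solution whose words have length at most $((m+1)D)^k$.
\end{theorem}

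The bound is exponential in $|C|$ in the regular case and doubly exponential in general. A guessed assignment can be verified in nondeterministic time polynomial in $|C|$ and its length. For E1 we parse, and for E2 we guess the interleaving. Condition E3 is reachability in the graph of triples (state, head position, length of the prefix of $z_e$ matched so far). Thus Theorem~\ref{thm:small} gives the upper bounds of Theorem~\ref{thm:acyclic}. We now prove it.

\paragraph*{Behaviours}
Let $T$ have $t$ states. The \emph{behaviour} of a nonempty word $u$ is the set of tuples $(q,s,q',s')$, with $s,s'\in\{\text{left},\text{right}\}$, such that $T$ can start in state $q$ at the $s$ end of $u$ and first leave $u$ on the side $s'$ in state $q'$. Outputs are ignored. Write $u\sim_Tv$ if both words are empty, or both are nonempty with the same behaviour. Splitting a run on $uv$ at its crossings between $u$ and $v$ shows that the behaviours of $u$ and $v$ determine that of $uv$. So $\sim_T$ is a congruence with at most $2^{4t^2}+1\le2^{5t^2}$ classes \cite{She59}.

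Marking $N$ positions of a word factorises it as $u_0a_1u_1\cdots a_Nu_N$, where the $a_i$ are the marked letters. We call the $u_i$ the \emph{gaps}.

\begin{lemma}\label{lem:mark}
If $z\sw T(w)$, then there is a set $P$ of at most $|z|$ positions of $w$ with the following property. Mark any superset of $P$, and obtain $w'$ by replacing each gap by a $\sim_T$-equivalent word. Then $z\sw T(w')$.
\end{lemma}
\begin{proof}
Fix an accepting run on $w$ and $|z|$ of its steps that output $z$. Let $P$ consist of the positions of $w$ scanned in these steps. The run consists of steps taken at marked positions or end markers, and of excursions into single gaps. An excursion starts at an end of its gap and stops on leaving it. It can therefore be replaced by an excursion into the new gap, with the same sides and states of entry and exit. This gives an accepting run on $w'$ that contains the chosen steps in the same order.
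\end{proof}

\paragraph*{Shrinking the gaps}
A two-way run may visit a gap many times, but by Lemma~\ref{lem:mark} we only have to preserve its class.

\begin{lemma}\label{lem:shrink}
Let $\sim$ be a congruence with at most $\mu$ classes, and let $w\in L$ have $N$ marked positions. One can replace each gap by an equivalent subword of it, so that the result is in $L$ and has length at most $(N+1)D$. Here $D=g\mu$ if $L$ has an NFA with $g$ states, and $D=3g\mu^22^{g\mu}$ if $L\setminus\{\epsilon\}$ has a grammar in Chomsky normal form with $g$ nonterminals.
\end{lemma}
\begin{proof}
Take a shortest $w'\in L$ obtainable in this way. We may assume $w'\neq\epsilon$.

For an NFA, fix an accepting run. Two distinct prefixes of a gap cannot be equivalent and end in the same state, since we could delete the factor between their ends. So each gap is shorter than $g\mu$.

For a grammar, fix a parse tree. Call a nonterminal node \emph{marked} if it has a marked leaf below it. Two unmarked nodes on one branch cannot have the same nonterminal and equivalent yields, since we could replace the upper subtree by the lower one. So an unmarked node yields at most $2^{g\mu}$ letters. This settles the case $N=0$.

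For $N\ge1$, group the marked nodes by the set of marked leaves below them. Any two of these sets are nested or disjoint, so there are fewer than $2N$ groups. Each group lies on one branch. Annotate a marked node with its nonterminal and the classes of $l$ and $r$, the parts of its yield before the first and after the last marked leaf. Suppose that two nodes of a group have the same annotation. Replacing the upper subtree by the lower one replaces $l$ by an equivalent suffix and $r$ by an equivalent prefix, and changes nothing else. This contradicts minimality. So there are at most $2Ng\mu^2$ marked nodes. Each has at most one unmarked child, and every unmarked leaf lies below such a child. Hence $|w'|\le N+2Ng\mu^22^{g\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Number the variables $x_1,\dots,x_k$ so that edges go from smaller to larger indices. Let $W_i=((m+1)D)^i$. Start with any extended solution. In round $i=1,\dots,k$ we shorten $x_i$, and the $z_e$ for the edges leaving $x_i$, to length at most $W_i$.

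At the start of round $i$, each edge $e$ entering $x_i$ has $|z_e|\le W_{i-1}$. Mark in $x_i$ the positions given by Lemma~\ref{lem:mark} for all these edges, at most $mW_{i-1}$ in total. Apply Lemma~\ref{lem:shrink} with the intersection of their congruences $\sim_{T_e}$, which has at most $\mu$ classes. The new value of $x_i$ has length at most $(mW_{i-1}+1)D\le W_i$ and satisfies E1. Condition E2 is preserved because it is a subword of the old value, and E3 by Lemma~\ref{lem:mark}.

Then, for each relational constraint with left side $x_i$, replace its words $z_e$ by subwords of which $x_i$ is an exact interleaving. These have length at most $W_i$, and E2 and E3 still hold.
\end{proof}

\section{Thin satisfiability is in $\HA$}\label{sec:thin}

On a cycle the previous argument is circular: the number of positions to protect in $x$ depends on the length of $x$. We therefore treat each strongly connected component as a unit. A short solution of a component is not enough, because later components may be unable to supply the words $z_e$ that it demands. We need to bound \emph{all} its minimal solutions.

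\paragraph*{A scale of bounds}
Let $C$ be thin and $p=\max(|C|,n_0)$, for an absolute constant $n_0\ge4$ fixed below. For $j\ge1$ put $\Phi_j=F_{\omega^p\cdot j}$. Then
\begin{equation}\label{eq:phi}
\Phi_j(x)\ge2^x,\qquad \Phi_{j+1}(x)\ge\Phi_j^{x+1}(x),\qquad h\le\Phi_j\ \Longrightarrow\ F_{h,\omega^p}\le\Phi_{j+1}.
\end{equation}
These follow from three direct inductions on $\alpha$. First, $F_\alpha(x)\ge F_2(x)\ge2^x$ for $\alpha\ge2$ and $x\ge1$. Second, $F_{\omega^pj+\alpha}\ge F_{\omega^pj+1}$ for $1\le\alpha\le\omega^p$. Third, $F_{h,\alpha}\le F_{\omega^pj+\alpha}$ for $\alpha\le\omega^p$ if $h\le\Phi_j$. The last two use $(\omega^pj+\lambda)_x=\omega^pj+\lambda_x$.

By \eqref{eq:phi}, a fixed composition of elementary functions and $\Phi_j$ is bounded by a fixed iterate of $\Phi_j$. It is therefore smaller than $\Phi_{j+1}$ beyond a threshold that does not depend on $p$. We choose $n_0$ above the thresholds of the finitely many compositions used below.

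\begin{lemma}\label{lem:bad}
Let $n\ge p$, and let $\tau_0,\tau_1,\dots$ be a bad sequence of $d$-tuples over $\Sigma^*$ with $\|\tau_i\|<\Phi_j^i(n)$. Then its length and all its norms are at most $\Phi_{j+3}(n)$.
\end{lemma}
\begin{proof}
Encoding $(w_1,\dots,w_d)$ as $w_1\#\cdots\#w_d$, with a new letter $\#$, gives a bad sequence of words over at most $p+1$ letters. By \eqref{eq:phi} we have $x\,\Phi_j(x)\le\Phi_{j+1}(x)$. So by Theorem~\ref{thm:lft} the length is at most $\Phi_{j+2}(pn)$. As $pn\le2^n$, this is at most $\ell=\Phi_{j+2}^2(n)$. The norms are at most $\Phi_j^\ell(\ell)\le\Phi_{j+1}(\ell)\le\Phi_{j+2}^3(n)\le\Phi_{j+3}(n)$.
\end{proof}

\paragraph*{Cutting a run}
The next lemma is due in substance to \cite{KS15}. We include a proof to obtain the bound in the form we need.

\begin{lemma}\label{lem:cut}
Let $n\ge p$. Suppose that a multi-tape automaton over $\Sigma$ with $q\le n-4$ states accepts a tuple $(u,v,\dots)$ with $u\sw v$. Then it accepts such a tuple in at most $2\Phi_4(n)$ steps.
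\end{lemma}
\begin{proof}
Take a shortest such run, with $N$ steps, and fix an embedding of $u$ in $v$. For $0\le i\le N$ write $u=u_iu_i'$ and $v=v_iv_i'$, where $u_i,v_i$ are read in the first $i$ steps. Let $b_i$ be the prefix of $u$ that is mapped into $v_i$, and put $\delta_i=|u_i|-|b_i|$. Then $\delta_0=\delta_N=0$ and $|\delta_{i+1}-\delta_i|\le1$. Let $c_i$ be the factor of $u$, of length $|\delta_i|$, between the ends of $u_i$ and $b_i$. We have
\begin{align*}
\delta_i\ge0&\ \Longrightarrow\ u_i=b_ic_i,\quad b_i\sw v_i,\quad c_iu_i'\sw v_i';\\
\delta_i\le0&\ \Longrightarrow\ u_ic_i\sw v_i,\quad u_i'=c_is_i\ \text{ with }s_i\sw v_i'.
\end{align*}
Suppose that the run has the same state at $i<j$. If $\delta_i,\delta_j\ge0$ and $c_i\sw c_j$, then $u_iu_j'=b_ic_iu_j'\sw v_iv_j'$. If $\delta_i,\delta_j\le0$ and $c_j\sw c_i$, then $u_iu_j'=u_ic_js_j\sw v_iv_j'$. In both cases, deleting the steps between $i$ and $j$ contradicts minimality.

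Number the states $1,\dots,q$ and fix $a\in\Sigma$. Represent an index $i$ with state $s$ by $(a^s,a^{q-s},c_i)$. Then the indices with $\delta_i\ge0$, in increasing order, give a bad sequence. So do those with $\delta_i\le0$, in decreasing order. As $\delta$ starts and ends at $0$ and changes by at most one in each step, element number $r=0,1,\dots$ of either sequence has $|c_i|\le r$. Its norm is at most $q+3+r<\Phi_1^r(n)$. Lemma~\ref{lem:bad} gives $N+1\le2\Phi_4(n)$.
\end{proof}

\paragraph*{Local solutions}
By T1, each strongly connected component $K$ is either a single variable without a loop, or a single cycle. Indeed, if $K$ contained a cycle and a further edge, then some edge of $K$ outside the cycle would start on it, and this edge would lie on a second cycle.

Let $X_K$ consist of the variables of $K$ and the $z_e$ for all edges $e$ with source in $K$. A \emph{local solution} of $K$ is a tuple of words indexed by $X_K$ that satisfies E1 and E2 for the variables of $K$, and E3 for the edges inside $K$. An \emph{$n$-filter} imposes on each variable of $X_K$ membership in the language of an additional NFA with at most $n$ states.

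\begin{lemma}\label{lem:local}
Let $n\ge p$. If some local solution of $K$ passes an $n$-filter, then one of norm at most $\Phi_5(n)$ does.
\end{lemma}
\begin{proof}
Suppose first that $K=\{x\}$ has no loop. Let $R_x$ and $R_e$ be the filter languages of $x$ and $z_e$. The possible values of $x$ form the language $L(\Mem(x))\cap R$. Here $R$ consists of the $w\in R_x$ with $w\sw\Sh(R_{e_1},\dots,R_{e_r})$ for every relational constraint of $x$. The product construction gives an NFA for $R$ with $n^{O(n)}$ states. Hence the intersection contains a word $w$ of length at most doubly exponential in $O(n\log n)$. Each $z_e$ then only has to lie in $R_e$ and contain a certain subword of $w$, so it can be taken of length at most $n(|w|+1)$. The norm is elementary in $n$.

Now let $K$ be a cycle $x_0,\dots,x_{c-1}$, where the edge $e_i$ leaves $x_i$. Let $x_0\sw\Sh(z_{e_0},\dots)$ be the instance of E2 containing $e_0$. With a new variable $v$, split it into $x_0\sw v$ and $v\sw\Sh(z_{e_0},\dots)$. Set the condition $x_0\sw v$ aside.

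Each remaining condition is recognised by a multi-tape automaton with at most $n$ states. For the filter this is given, and for E1 it follows from T2. For E2 one state suffices: read a letter of some $z_e$, and optionally the same letter of the left side. For E3 use T3, and allow the transducer to drop output letters.

Link each of these conditions to the variables it mentions. The resulting graph is a tree. It consists of a path through
\[
v,\ z_{e_0},\ x_1,\ z_{e_1},\ \dots,\ x_{c-1},\ z_{e_{c-1}},\ x_0,
\]
with the other conditions and variables hanging from it. This is because $e_i$ is the only edge from $x_i$ into $K$, and every other $z_e$ occurs in just one condition besides the filter.

If two multi-tape automata share exactly one tape, their conjunction is recognised by a product automaton. It synchronises the transitions that read a letter from the shared tape, and interleaves the others. Applying this along the tree gives one automaton with $n^{O(n)}$ states for all the conditions. Lemma~\ref{lem:cut}, applied to the tapes $x_0$ and $v$, gives an accepted tuple with $x_0\sw v$ whose words have length at most $2\Phi_4(n^{O(n)})$. Its restriction to $X_K$ has norm at most $\Phi_5(n)$.
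\end{proof}

\paragraph*{Minimal local solutions}
Since Lemma~\ref{lem:local} holds for every filter, we can use filters to exclude the solutions already found, in the manner of \cite{VJ85,GL09}.

\begin{lemma}\label{lem:min}
Let $n\ge p$, and let $U$ be the set of local solutions of $K$ that pass a given $n$-filter. Every $\sw$-minimal element of $U$ has norm at most $\Phi_{10}(n)$.
\end{lemma}
\begin{proof}
As long as the set
\[
U_i=\{\tau\in U\mid \tau_l\not\sw\tau\text{ for all }l<i\}
\]
is nonempty, let $\tau_i$ be an element of least norm in it. The sequence $\tau_0,\tau_1,\dots$ is bad, hence finite. At its end every element of $U$ is above some $\tau_i$. So every minimal element of $U$ occurs in it.

We show $\|\tau_i\|<\Phi_6^{i+1}(n)$ by induction. Put $b=\Phi_6^i(n)\ge n+i$, so that all earlier norms are below $b$. For each $l<i$ choose a variable $y_l\in X_K$ with $\tau_l(y_l)\not\sw\tau_i(y_l)$. Add to the filter the condition that $y_l$ does not have $\tau_l(y_l)$ as a subword, which takes at most $b$ states. As $nb^i\le b^{b+1}$, the result is a $b^{b+1}$-filter. The tuple $\tau_i$ passes it, and all local solutions that pass it lie in $U_i$. By Lemma~\ref{lem:local} and the choice of $\tau_i$, we get $\|\tau_i\|\le\Phi_5(b^{b+1})<\Phi_6(b)$.

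Lemma~\ref{lem:bad} now bounds all norms by $\Phi_9(\Phi_6(n))\le\Phi_{10}(n)$.
\end{proof}

\paragraph*{Combining the components}
Number the components $K_1,\dots,K_k$ so that edges between them go from smaller to larger indices. The sets $X_{K_i}$ partition the old and new variables. An extended solution is thus a list $\sigma_1,\dots,\sigma_k$ of local solutions that satisfies E3 for the edges between components. Let $U(\sigma_1,\dots,\sigma_{i-1})$ be the set of local solutions of $K_i$ that satisfy E3 for the edges $e$ coming from earlier components, with $z_e$ as given by $\sigma_1,\dots,\sigma_{i-1}$.

\begin{claim}\label{claim:greedy}
If $C$ is satisfiable, it has an extended solution in which each $\sigma_i$ is minimal in $U(\sigma_1,\dots,\sigma_{i-1})$.
\end{claim}
\begin{proof}
Take any extended solution. For $i=1,\dots,k$ in turn, replace $\sigma_i$ by a minimal element of $U(\sigma_1,\dots,\sigma_{i-1})$ below it. The only conditions on $\sigma_i$ that are not built into this set have the form $z_e\sw T_e(y)$ with $y$ in a later component. They survive, as $z_e$ is replaced by a subword.
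\end{proof}

\begin{theorem}[Small model property for thin constraints]\label{thm:smallthin}
A satisfiable thin constraint $C$ has an extended solution whose words have length at most $F_{\omega^\omega}(\max(|C|,n_0))$.
\end{theorem}
\begin{proof}
Take the solution of Claim~\ref{claim:greedy}. Suppose that $\sigma_1,\dots,\sigma_{i-1}$ have norm at most $b$, where $b\ge p$. For $|z|\le b$, the language $\{w\mid z\sw T_e(w)\}$ is accepted by a two-way automaton with $O(b^2)$ states, which simulates $T_e$ and counts the matched letters of $z$. This language is a union of behaviour classes of that automaton, so it has an NFA with $2^{O(b^4)}$ states. At most $b$ edges enter $K_i$. Hence $U(\sigma_1,\dots,\sigma_{i-1})$ is defined by a $2^{O(b^5)}$-filter, and Lemma~\ref{lem:min} gives $\|\sigma_i\|\le\Phi_{11}(b)$.

We may assume $n_0\ge11$. As $k\le p$, all norms are at most
\[
\Phi_{11}^p(p)\le\Phi_{12}(p)\le\Phi_{p+1}(p)=F_{\omega^{p+1}}(p)=F_{\omega^\omega}(p).\qedhere
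\]
\end{proof}

Exhaustive search up to this bound takes time elementary in it. This completes the proofs of Theorems~\ref{thm:thin} and~\ref{thm:tri}.

\section{Discussions}\label{sec:disc}

\subsection{Application: beyond context-free membership}

\begin{theorem}
Let $\mathcal C$ be a class of finitely presented languages. Consider thin constraints whose variables outside cycles may range over regular languages or languages of $\mathcal C$. Their satisfiability is decidable iff emptiness of $L\cap R$ is decidable, given $L\in\mathcal C$ and a regular $R$.
\end{theorem}
\begin{proof}
For necessity, let $y$ range over $L$ and $x$ over $\{\epsilon\}$, and require $x\sw T(y)$ for a transducer with domain $R$.

For sufficiency, we can decide whether some local solution passes a given filter. For a component without a cycle, the proof of Lemma~\ref{lem:local} reduces this to emptiness of some $L\cap R$. For a cycle, that lemma gives a computable bound. Membership in $L\in\mathcal C$ is decidable since singletons are regular, so we can also test whether a given tuple is a local solution.

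Each set $U_i$ in Lemma~\ref{lem:min} is a finite union of sets defined by filters, one for each choice of the variables $y_l$. So we can test it for emptiness and, if it is nonempty, find $\tau_i$ by enumeration. Thus we can compute a finite subset of $U$ containing its minimal elements. Claim~\ref{claim:greedy} does not depend on the language class. It therefore suffices to branch over these finite sets, one component after another.
\end{proof}

This covers, for example, multiple context-free languages, higher-order pushdown languages and Petri net languages.

\subsection{Constraints with concatenation only}

A \emph{concatenation constraint} has an NFA for each variable and relational constraints $x\sw y_1y_2\cdots y_r$. It has neither shuffle nor transducers. The next theorem answers the two questions of \cite[Section~7.2]{AMS24}.

\begin{theorem}\label{thm:concat}
\begin{enumerate}
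\item Satisfiability of concatenation constraints is undecidable.
\item For acyclic concatenation constraints it is \nexp-complete. It is \nexp-hard even if all relational constraints have the form $x\sw y$.
\end{enumerate}
\end{theorem}

\paragraph*{Undecidability}
We reduce from the run problem (Definition~\ref{def:run}). The difficulty is that concatenations occur only on the right, so $y_1y_2y_3\sw x$ cannot be written. We obtain this inequality by counting letters in a suitable code.

Let $\Lambda=\Gamma\cup\{\#,\square\}$ and $\Sigma=\Lambda\cup\overline\Lambda$. Order $\Sigma$, and let $\Omega$ list its letters increasingly. For $X\subseteq\Sigma$, the \emph{block} $[X]$ is $\Omega$ with each letter of $X$ doubled. The \emph{code} of a word is $\code{a_1\cdots a_n}=[\{a_1\}]\cdots[\{a_n\}]$.

\begin{claim}\label{claim:code}
Let $u=[X_1]\cdots[X_n]$ and $v=[Y_1]\cdots[Y_m]$.
\begin{enumerate}
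\item If $u\sw v$ then $n\le m$. If $n=m$, then $u\sw v$ iff $X_i\subseteq Y_i$ for all $i$.
\item $u\sw\Omega^m$ iff $n+\sum_i|X_i|\le m$.
\end{enumerate}
\end{claim}
\begin{proof}
Split $u$ and $v$ into maximal factors of equal letters. There are $n|\Sigma|$ and $m|\Sigma|$ of them. An embedding must move to a later factor of $v$ whenever it moves to the next factor of $u$. So $n\le m$, and if $n=m$ then the $j$th factor goes into the $j$th factor. This gives item~1.

We have $u\sw\Omega^m$ iff $u$ splits into at most $m$ strictly increasing factors. For $n\ge1$, exactly $n-1+\sum_i|X_i|$ pairs of adjacent letters of $u$ are not increasing. This gives item~2.
\end{proof}

In the next two claims the named variables range over $\code{\Lambda^*}$. Each use of a gadget has its own auxiliary variables.

\begin{claim}
For each regular $R\subseteq(\Lambda\times\Lambda)^*$ there is a concatenation constraint $\mathsf{Sync}_R(x,x')$ that can be satisfied with $x=\code w$ and $x'=\code{w'}$ iff $(w,w')\in R$.
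\end{claim}
\begin{proof}
Use $t\in\Omega^*$, $\ \overline x\in\code{\overline\Lambda^*}$ and $v'\in\{[\{b,\overline b\}]\mid b\in\Lambda\}^*$. Let $v$ range over the image of $R$ under the morphism $(a,b)\mapsto[\{a,\overline b\}]$. Require
\[
t\sw x\sw v\sw ttt,\qquad t\sw x'\sw v'\sw ttt,\qquad t\sw\overline x\sw v,\qquad\overline x\sw v'.
\]
By Claim~\ref{claim:code}, all six words have the same number of blocks, and the embeddings between them are blockwise. So the first track of $v$ is $w$. Its second track is the word coded by $\overline x$, which $v'$ forces to be $\overline{w'}$. Conversely, if $(w,w')\in R$, then these values and $t=\Omega^{|w|}$ satisfy the constraints.
\end{proof}

\begin{claim}\label{claim:cat}
There is a concatenation constraint $\mathsf{Cat}(x;y_1,y_2,y_3)$ that implies $x=y_1y_2y_3$. It can be satisfied whenever $x=y_1y_2y_3$, the number $n$ of blocks of $x$ is divisible by $4$, and each $y_j$ has $n_j\ge n/4$ blocks.
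\end{claim}
\begin{proof}
Fix distinct $a_1,a_2,a_3\in\Lambda$. Use $t\in\Omega^*$, $\ s\in\code{\{a_1,a_2,a_3\}^*}$ and $s_j\in\code{a_j^*}$. By $\mathsf{Sync}_{(\Lambda\times\Lambda)^*}(y_j,s_j)$, force $s_j$ to have the same number $n_j$ of blocks as $y_j$. Require
\[
x\sw y_1y_2y_3\qquad\text{and}\qquad s_j\sw s\sw t\sw x\quad(j=1,2,3).
\]
Suppose that these hold and that $s$ has $N$ blocks. The letters $a_1,a_2,a_3$ occur $4N$ times in $s$ altogether, and $a_j$ occurs $2n_j$ times in $s_j$. So $n_1+n_2+n_3\le2N$. By Claim~\ref{claim:code}, $s\sw t\sw x$ gives $2N\le n$. All blocks of codes have the same length, so $|x|\ge|y_1y_2y_3|$. Hence $x=y_1y_2y_3$.

Conversely, under the stated conditions the numbers $i_j=2n_j-n/2$ are even and nonnegative, with sum $N=n/2$. Let $s=\code{a_1^{i_1}a_2^{i_2}a_3^{i_3}}$ and $t=\Omega^n$. Then $s\sw t\sw x$. The block $\code{a_j}$ embeds in itself and in any two consecutive blocks. So $s$ has $i_j+(N-i_j)/2=n_j$ successive copies of it as a subword, that is, $s_j\sw s$.
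\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concat}(1)]
Take variables $x,x'\in\code{\Lambda^*}$ and
\[
y\in\code{(\Gamma^*\#)^+},\qquad\alpha\in\code{\square^*\,\Init\,\#},\qquad\beta,\alpha'\in\code{\square^*},\qquad\beta'\in\code{\Fin\,\#\,\square^*}.
\]
With $R=(\square,\square)^*\,(\Step\cdot(\#,\#))^*\,(\square,\square)^*$, require
\[
\mathsf{Cat}(x;\alpha,y,\beta),\qquad\mathsf{Cat}(x';\alpha',y,\beta'),\qquad\mathsf{Sync}_R(x,x').
\]
Given a solution, decode $x$ and $x'$ and erase $\square$. This gives $r_0\#r_1\#\cdots r_{n-1}\#$ and $r_1\#\cdots r_{n-1}\#r_n\#$, with $n\ge2$, $r_0\in\Init$ and $r_n\in\Fin$. The relation $R$ gives $r_{i+1}\in\Step(r_i)$ for all $i<n$.

Conversely, given a run, put $d=|r_0|+1$ and $m=(n-1)d\ge d$. Let $y=\code{r_1\#\cdots r_{n-1}\#}$ and
\[
\alpha=\code{\square^mr_0\#},\quad\beta=\code{\square^{2m-d}},\quad\alpha'=\code{\square^m},\quad\beta'=\code{r_n\#\square^{2m-d}}.
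\]
Then $x=\alpha y\beta$ and $x'=\alpha'y\beta'$ code a pair in $R$. Both have $4m$ blocks, and each of their three factors has at least $m$. So Claim~\ref{claim:cat} applies.
\end{proof}

\paragraph*{The acyclic case}
The upper bound is in \cite{AMS22}. For the lower bound, call a constraint \emph{plain} if it is acyclic, its variables are regular, and its relational constraints have the form $x\sw y$. We first allow additional \emph{counting conditions} $|x|_E=2^\ell$, where $E\subseteq\Sigma$ and $\ell\ge1$ is given in unary.

\begin{claim}\label{claim:count}
One counting condition can be removed from a plain constraint with counting conditions in polynomial time, preserving satisfiability and unsatisfiability.
\end{claim}
\begin{proof}
Let the condition be $|x|_E=2^\ell$. Add letters $c_1,\dots,c_\ell$, which all existing NFAs ignore by self-loops. Let $c_0$ stand for any letter of $E$. Let $R_i$ consist of the words whose projection to $c_{i-1},c_i$ is in $(c_{i-1}c_{i-1}c_i)^*$, with exactly one iteration if $i=\ell$. Add variables $l_i,h_i\in R_i$ for $1\le i\le\ell$, and replace the condition by
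\[
l_\ell\sw\dots\sw l_1\sw x\sw h_1\sw\dots\sw h_\ell.
\]
The result is acyclic. In any solution, downward induction on $i$ gives $|l_i|_{c_{i-1}}\ge2^{\ell-i+1}\ge|h_i|_{c_{i-1}}$. So $|x|_E=2^\ell$, and erasing the new letters gives a solution of the old constraint.

Conversely, take a solution of the old constraint. After the $j$th $E$-letter of $x$, insert $c_1\cdots c_i$, where $2^i$ is the largest power of two dividing $j$. The new value of $x$ is in every $R_i$, and we assign it to all $l_i$ and $h_i$. In each old variable reachable from $x$ by a nonempty path, insert $c_1\cdots c_\ell$ after every $E$-letter. By acyclicity, $x$ is not among these variables. Every old inequality survives: either its left side is unchanged, or its right side has received all the insertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concat}(2)]
Exponentially bounded PCP asks, given $f,g:A^*\to B^*$ and $\ell$ in unary, for $s\in A^+$ with $f(s)=g(s)$ and $|f(s)|\le2^\ell$. It is \nexp-hard, because the usual reduction from Turing machines turns an accepting run into a solution of quadratic length (see \cite{AMS22}).

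Let $E=B\cup\{\diamond\}$ for a new padding letter $\diamond$, and let $A$, $E$ and $\overline E$ be disjoint. Take variables
\[
x\in\{a\,f(a)\,\overline{g(a)}\mid a\in A\}^+(\diamond\,\overline\diamond)^*,\qquad u\in E^*,\qquad u'\in\overline E^*,\qquad y\in\{b\,\overline b\mid b\in E\}^*.
\]
Require $u\sw x$, $\ u'\sw x$, $\ u\sw y$, $\ u'\sw y$, and
\[
|x|_E=|x|_{\overline E}=|u|_E=|u'|_{\overline E}=|y|_E=2^\ell.
\]
The counts force $\pi_E(x)=u=\pi_E(y)$ and $\pi_{\overline E}(x)=u'=\pi_{\overline E}(y)$. So $u'=\overline u$, and $s=\pi_A(x)$ solves the PCP instance. Conversely, a PCP solution padded to length $2^\ell$ satisfies the constraint. Five applications of Claim~\ref{claim:count} remove the counting conditions.
\end{proof}

\section{Conclusions}

We have determined, for every shape of subword-order constraints with shuffle and transducers, whether satisfiability is elementary, $\HA$-complete or undecidable. The bounds of \cite{AMS24} extend to two-way transducers, and decidability extends exactly to the thin shapes. Without shuffle and transducers, concatenation alone already gives undecidability. Our lower bounds let the alphabet grow with the input, and we leave the exact complexity over a fixed alphabet open. We also leave open the exact complexity of each individual acyclic shape.

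\end{document}
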